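\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title[Exponentially many limit varieties]
{Exponentially many additively idempotent semirings that are not strongly nonfinitely based and generate limit varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao, Ren and Gao found a six-element additively idempotent semiring $TR_6$ that is not strongly nonfinitely based and generates a limit subvariety of the max-plus variety. Shao and Yue proved that the max-plus variety has no other limit subvariety. We show that, for every $k\geq60$, at least $2^{k/20-4}$ distinct limit varieties are generated by additively idempotent semirings of order at most $k$ that are not strongly nonfinitely based. The generators are explicit and, like $TR_6$, are $3$-nilpotent and satisfy $x+y\preceq xy$. They all belong to the variety generated by the $d\times d$ max-plus matrices, for every $d\geq2$. We also determine how far the uniqueness theorem extends. If the least element of an additively idempotent semiring $S$ is a multiplicative identity, then $\V(S)$ has no limit subvariety when the multiplication is idempotent, exactly one when it is commutative but not idempotent, and infinitely many otherwise.
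\end{abstract}

\maketitle

\section{Introduction}
A variety of algebras is \emph{finitely based} if finitely many identities define it, and \emph{nonfinitely based} otherwise. The same terms apply to an algebra $S$ through the variety $\V(S)$ that it generates. A minimal nonfinitely based variety is called a \emph{limit variety}. Each nonfinitely based variety contains one, so limit varieties are the basic obstructions to the finite basis property. A finite algebra is \emph{strongly nonfinitely based} (SNFB) if no finitely based variety generated by a finite algebra contains it.

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is an algebra $(S,+,\cdot)$ with a semilattice addition and an associative multiplication that distributes over addition on both sides. The signature has no constants. We order $S$ by putting $a\leq b$ when $a+b=b$, and we write $\bu\preceq\bv$ for the identity $\bu+\bv\approx\bv$. The \emph{max-plus algebra} $\bN$ consists of the nonnegative integers under maximum and ordinary addition. The ai-semiring of $d\times d$ matrices over $\bN$ is denoted by $\mathbf M_d(\bN)$.

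Aceto et al.~\cite{AEI} proved that $\bN$ is nonfinitely based, and Jiao and Yue~\cite{JiaoYue} extended this to every $\mathbf M_d(\bN)$. The first explicit limit varieties of ai-semirings are due to Ren et al.~\cite{RJZL}, who also proposed looking for limit subvarieties of $\V(\bN)$. Their infinite family of finite generators consists of flat extensions of groups, and these are SNFB by \cite[Theorem~6.1]{JRZ}. Further limit varieties appear in \cite{GaoRen, LRY, WangYue, ZhouGao}.

Shao, Ren and Gao~\cite{SRG} constructed a six-element commutative ai-semiring $TR_6$ that is not SNFB and generates a limit subvariety of $\V(\bN)$. They proved that the limit variety generator $SR_6$ of Lyu et al.~\cite{LRY} is not SNFB either. Two later results sharpen their theorem. Shao and Yue~\cite{ShaoYue} showed that $\V(TR_6)$ is the only limit subvariety of $\V(\bN)$. Ma and Yue~\cite{MaYue} found a five-element generator of a limit variety that is not SNFB, and showed that no smaller ai-semiring generates a limit variety. By \cite{WangWang}, exactly two limit varieties have a five-element generator.

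These results might suggest that algebras such as $TR_6$ are rare. Our first theorem shows that their number grows at least exponentially, even under two of the characteristic identities of $TR_6$.

\begin{theorem}\label{thm:family}
For every $n\geq2$ and every nonempty set $I\subseteq\{1,\dots,n-1\}$ there is an ai-semiring $T_{n,I}$ of order at most $20n+20$ with the following properties.
\begin{enumerate}[$(1)$]
\item $T_{n,I}$ satisfies $t\preceq xyz$ and $x+y\preceq xy$.
\item $T_{n,I}$ is nonfinitely based, but not strongly nonfinitely based.
\item $\V(T_{n,I})$ is a limit variety with finitely many subvarieties.
\item Distinct pairs $(n,I)$ give distinct varieties.
\end{enumerate}
In particular, for $k\geq60$, those $T_{n,I}$ of order at most $k$ generate at least $2^{k/20-4}$ limit varieties.
\end{theorem}

The least element of $\bN$ is its multiplicative identity. Among all ai-semirings with this property, the uniqueness of $\V(TR_6)$ depends only on commutativity.

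\begin{theorem}\label{thm:trichotomy}
Let $S$ be an ai-semiring, finite or infinite, with a multiplicative identity that is its least element.
\begin{enumerate}[$(1)$]
\item If $S$ satisfies $x^2\approx x$, then $\V(S)$ has no limit subvariety.
\item If $S$ is commutative and does not satisfy $x^2\approx x$, then $\V(TR_6)$ is the unique limit subvariety of $\V(S)$.
\item If $S$ is not commutative, then $\V(S)$ contains $TR_6$ and every $T_{n,I}$, and so has infinitely many limit subvarieties.
\end{enumerate}
\end{theorem}

Uniqueness also fails for max-plus matrices in every dimension greater than one.

\begin{theorem}\label{thm:matrices}
For every $d\geq2$, the variety $\V(\mathbf M_d(\bN))$ contains every $T_{n,I}$. Hence $\V(\mathbf M_d(\bN))$ has finitely many limit subvarieties if and only if $d=1$.
\end{theorem}

We define $T_{n,I}$ as a syntactic semiring in the sense of Pol\'ak~\cite{Polak}. Reading a sum of words of length two as a graph is a standard device, used in \cite{GaoRen, LRY, SRG}; a related passage from graph-like structures to limit varieties is given in \cite{Hard}. Our construction is a variant of the line digraph in which consecutive arcs can be joined in two ways. The set $I$ records these choices along a path.

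Section~2 translates the finite basis problem into a problem about languages. Section~3 defines $T_{n,I}$ and proves that it is nonfinitely based. Section~4 treats the proper subvarieties and completes the proof of Theorem~\ref{thm:family}. Section~5 proves Theorems~\ref{thm:trichotomy} and~\ref{thm:matrices}, and Section~6 states the questions that remain.

\section{Preliminaries}
An \emph{alphabet} is a finite nonempty set of variables, also called letters. We write $A^+$ for the set of nonempty words over an alphabet $A$, and $A^*$ when the empty word is included. A \emph{term} over $A$ is a finite nonempty subset of $A^+$, written as a sum. The terms form the free ai-semiring $P_f(A^+)$; see \cite{KurilPolak}. Every identity is equivalent to finitely many \emph{inequalities} $\bq\preceq\bu$, where $\bq$ is a word and $\bu$ is a term.

A \emph{language} is a subset $L$ of $A^+$, with the alphabet $A$ specified. For a variety $\cV$, we call $L$ \emph{$\cV$-closed} if it contains every $\bq\in A^+$ such that $\cV$ satisfies $\bq\preceq\bu$ for some term $\bu\subseteq L$. The \emph{$\cV$-closure} of a term $\bu$ over $A$ is the $\cV$-closed language $\{\bq\in A^+\mid\cV\models\bq\preceq\bu\}$.

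The \emph{syntactic semiring} $S(L)$ is the quotient of $P_f(A^+)$ that identifies $\bu$ and $\bv$ when
\[
\bp\bu\bp'\subseteq L\ \Longleftrightarrow\ \bp\bv\bp'\subseteq L\qquad\text{for all }\bp,\bp'\in A^*.
\]
Thus $S(L)$ satisfies $\bq\preceq\bu$ if and only if
\begin{equation}\label{eq:sat}
\bp\varphi(\bu)\bp'\subseteq L\ \Longrightarrow\ \bp\varphi(\bq)\bp'\subseteq L
\end{equation}
for all $\bp,\bp'\in A^*$ and all substitutions $\varphi$ of terms over $A$ for the variables.

A \emph{morphism} from $L\subseteq A^+$ to $K\subseteq B^+$ is a map $\theta\colon A\to B$ whose extension to words sends $L$ into $K$. It \emph{keeps} a word $\bq\in A^+\setminus L$ if $\theta(\bq)\notin K$. A morphism from $L$ to itself is a \emph{fold}, and its \emph{size} is $|\theta(A)|$.

\begin{lemma}\label{lem:closed}
Let $\cV$ be a variety of ai-semirings.
\begin{enumerate}[$(1)$]
\item A language $L$ is $\cV$-closed if and only if $S(L)\in\cV$.
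\item If $S\in\cV$, $c\in S$ and $\alpha\colon A\to S$, then $\{\bw\in A^+\mid\alpha(\bw)\leq c\}$ is $\cV$-closed.
\item Intersections of $\cV$-closed languages are $\cV$-closed, as are their preimages under maps of alphabets. In particular, $L$ is $\cV$-closed if every word outside $L$ is kept by a morphism to a $\cV$-closed language.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from \eqref{eq:sat}, because the identities of $\cV$ are stable under substitution and multiplication. Statements (2) and (3) follow from the definition.
\end{proof}

Join two letters when they occur in a common word of $L$. The connected components of the resulting graph on $A$ are the \emph{components} of $L$, and $L$ is \emph{connected} if it has only one. Let $\cV^{(N)}$ be the variety defined by the identities of $\cV$ in at most $N$ variables. A $\cV^{(N)}$-closed language over at most $N$ letters is $\cV$-closed.

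\begin{lemma}\label{lem:fb}
Let $\cV$ be a locally finite variety, and let $N$ and $d$ be positive integers. Suppose that every connected $\cV^{(N)}$-closed language $L$ has a fold of size at most $d$, and that every word outside $L$ is kept by such a fold. Then $\cV$ is finitely based. Moreover, $\cV=\cV^{(M)}$ for some $M$ bounded in terms of $N$, $d$ and the order of the free algebra of rank $d$ in $\cV$.
\end{lemma}
\begin{proof}
Let $f$ be the order of that free algebra. Up to renaming letters, there are at most $c=d2^f$ languages over at most $d$ letters that are $\cV$-closed. Put $M=\max\{N,(c+2)d\}$.

Let $L\subseteq A^+$ be $\cV^{(M)}$-closed and let $\bq\notin L$. If $\bq$ is a word over one component, distinguish that component. Otherwise distinguish two components containing letters of $\bq$. For each component $C$, choose a fold $\theta_C$ of $L\cap C^+$ of size at most $d$, keeping $\bq$ if $\bq\in C^+$.

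The languages $L\cap\theta_C(C)^+$ are $\cV$-closed, so they have at most $c$ types up to renaming. Among the undistinguished components, map all images of the same type onto one of them. This gives a fold $\theta$ of $L$ of size at most $M$. It keeps $\bq$, since a word meeting two components is outside $L$. As $L\cap\theta(A)^+$ is $\cV$-closed, Lemma~\ref{lem:closed}(3) shows that $L$ is $\cV$-closed.

Applying this to the $\cV^{(M)}$-closures of terms gives $\cV=\cV^{(M)}$. The identities of $\cV$ in $M$ variables are those of its finite free algebra of rank $M$. They have a finite basis by a theorem of Birkhoff; see \cite[Chapter~V, Section~4]{BS}.
\end{proof}

\begin{lemma}\label{lem:nfb}
Suppose that for every $k$ there is a language $L$ that is not $\cV$-closed, although any $k$ words of $L$ lie in a $\cV$-closed sublanguage of $L$ over the same alphabet. Then $\cV$ is nonfinitely based.
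\end{lemma}
\begin{proof}
Assume that $\cV$ has a finite basis of inequalities. Let $b$ bound the lengths of their words and the numbers of their summands, and take $L$ for $k=b^{b+1}$.

Let $\bq\preceq\bu$ be in the basis. Suppose that $\bp\varphi(\bu)\bp'\subseteq L$ and $\bw\in\bp\varphi(\bq)\bp'$. We may shrink each $\varphi(x)$ to at most $b$ words without losing $\bw$. Then $\bp\varphi(\bu)\bp'$ has at most $k$ words, so $\bw\in L$ by hypothesis. Thus $S(L)$ satisfies the basis, contrary to Lemma~\ref{lem:closed}(1).
\end{proof}

\begin{lemma}\label{lem:snfb}
No finite ai-semiring satisfying $t\preceq xyz$ is strongly nonfinitely based.
\end{lemma}
\begin{proof}
The variety $\mathcal N$ defined by $t\preceq xyz$ is finitely based and locally finite. It suffices to show that its free algebra of rank three generates it.

Suppose that $\bq\preceq\bu$ fails in $\mathcal N$. Then $\bq\notin\bu$, and all words of $\bu$ have length at most two. If $\bq$ has length at most two, identify all variables not occurring in $\bq$. Otherwise identify all variables. The result is an inequality $\bq'\preceq\bu'$ in at most three variables with $\bq'\notin\bu'$. It fails in $S(\bu')$, which belongs to $\mathcal N$ by \eqref{eq:sat}.
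\end{proof}

\section{The semirings $T_{n,I}$ and nonfinite basedness}
In this section, we pass between languages and digraphs, define $T_{n,I}$, and prove that it is nonfinitely based.

Our digraphs are finite and have no parallel arcs. A vertex is \emph{inner} if it has both an incoming and an outgoing arc. A \emph{marked digraph} is a digraph in which some inner vertices are marked. A \emph{homomorphism} sends arcs to arcs and marked vertices to marked vertices.

A language $K$ is \emph{quadratic} if it consists of all letters and some words of length two, and every letter occurs in one of the latter. If $xy\in K$, then $x$ is a \emph{predecessor} of $y$ and $y$ is a \emph{successor} of $x$. Relate two words of length two in $K$ when they have the same first letter or the same last letter. The classes of the generated equivalence are the \emph{blocks} of $K$.

Let $\rho(x)$ be the block containing the words that begin with $x$, and let $\lambda(x)$ be the block containing those that end with $x$. The letter $x$ is \emph{middle} if both are defined, \emph{initial} if only $\rho(x)$ is defined, and \emph{terminal} if only $\lambda(x)$ is defined. A block $v$ is \emph{complete} if $xy\in K$ whenever $\rho(x)=\lambda(y)=v$.

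The marked digraph $\Gamma(K)$ has the blocks as vertices. It has an arc from $\lambda(x)$ to $\rho(x)$ for each middle letter $x$. A block is marked if it contains a product of two middle letters. Every morphism $K\to K'$ of quadratic languages induces a homomorphism $\Gamma(K)\to\Gamma(K')$.

Conversely, let $\Gamma$ be a marked digraph without loops or isolated vertices. We define a quadratic language $L(\Gamma)$ on the following letters:
\begin{itemize}
\item each arc $e$, with $\lambda(e)$ its tail and $\rho(e)$ its head;
\item a letter $s_v$ for each unmarked vertex $v$ with an outgoing arc, with $\rho(s_v)=v$;
\item a letter $t_v$ for each unmarked vertex $v$ with an incoming arc, with $\lambda(t_v)=v$.
\end{itemize}
A word $xy$ lies in $L(\Gamma)$ when $\rho(x)=\lambda(y)$, unless this vertex is unmarked and both $x$ and $y$ are arcs. So arcs $e$ entering $v$ and $e'$ leaving $v$ are joined by
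\[
ee'\quad\text{if $v$ is marked},\qquad et_v,\ s_vt_v,\ s_ve'\quad\text{if $v$ is unmarked}.
\]
The blocks of $L(\Gamma)$ correspond to the vertices of $\Gamma$, and $\Gamma(L(\Gamma))=\Gamma$. The blocks that are not complete are exactly the unmarked inner vertices.

Fix $n\geq2$ and a nonempty set $I\subseteq\{1,\dots,n-1\}$. Let $G=G_{n,I}$ be the union of four directed paths, as in Figure~\ref{fig:G}. The paths $P$ and $P'$ have length $n+1$, and the paths $Q$ and $Q'$ have length $n$. The paths $P$ and $Q$ begin at the same vertex $a$, and $Q$ and $Q'$ end at the same vertex $c$. There are no other intersections. The \emph{level} of a vertex is its distance from the beginning of a path containing it. A vertex is marked if and only if its level belongs to $I$. Put $G_1=P\cup Q\cup Q'$ and
\[
T=T_{n,I}=S(L(G)).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.6cm,vertex/.style={circle,draw,inner sep=1.4pt}]
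\node[vertex,label=left:{$a$}] (a) at (0,3) {};
\node[vertex] (p) at (5,3) {};
\node[vertex,label=right:{$c$}] (c) at (4,2) {};
\node[vertex] (b) at (0,1) {};
\node[vertex] (d) at (0,0) {};
\node[vertex] (e) at (5,0) {};
\draw[->] (a) -- node[above] {$P$} (p);
\draw[->] (a) -- node[below,pos=0.25] {$Q$} (c);
\draw[->] (b) -- node[below,pos=0.6] {$Q'$} (c);
\draw[->] (d) -- node[below] {$P'$} (e);
\end{tikzpicture}
\caption{The digraph $G_{n,I}$. Each arrow stands for a directed path.}\label{fig:G}
\end{figure}

\begin{lemma}\label{lem:identities}
The ai-semiring $T$ has at most $20n+20$ elements and satisfies
\begin{align}
&t\preceq xyz,\qquad x+y\preceq xy;\label{eq:basic}\\
&xw\preceq xy+yz+xt+st+sw;\label{eq:left}\\
&wx\preceq yx+zy+tx+ts+ws.\label{eq:right}
\end{align}
\end{lemma}
\begin{proof}
The terms not contained in $L(G)$ form one syntactic class. A term $\bu\subseteq L(G)$ has its class determined by the two sets of letters
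\[
\{x\mid x\bu\subseteq L(G)\},\qquad\{y\mid\bu y\subseteq L(G)\}.
\]
If both are nonempty, then $\bu$ is a single arc. If only the second is nonempty, then it equals $\{y\mid\lambda(y)=v\}$ or $\{t_v\}$ for some vertex $v$, and dually. Since $G$ has $4n+2$ arcs and $4n+4$ vertices,
\[
|T|\leq2+(4n+2)+4(4n+4)=20n+20.
\]

The identities \eqref{eq:basic} follow at once from \eqref{eq:sat}. For \eqref{eq:left}, the premise of \eqref{eq:sat} forces $\bp$ and $\bp'$ to be empty and every variable to be replaced by a sum of letters. It is therefore enough to consider single letters. Then $y$ is an arc, and $\rho(x)=\lambda(y)=\lambda(w)$ is a vertex $v$. Either $x=s_v$ or $v$ is marked, and in both cases $xw\in L(G)$. The proof of \eqref{eq:right} is dual.
\end{proof}

\begin{lemma}\label{lem:criterion}
A quadratic language $K$ is $\V(T)$-closed if and only if every word outside $K$ is kept by a morphism $K\to L(G)$.
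\end{lemma}
\begin{proof}
Sufficiency follows from Lemma~\ref{lem:closed}. Suppose that $K$ is $\V(T)$-closed and $\bq\notin K$. Regard $K$ as a term. Then $\bq\preceq K$ fails in $T$, so \eqref{eq:sat} fails for some $\varphi,\bp,\bp'$. Again $\bp$ and $\bp'$ are empty and each $\varphi(x)$ is a sum of letters. Any choice of one letter from each $\varphi(x)$ is a morphism $K\to L(G)$.

If $\bq$ has length at least three or is the square of a letter, every such morphism keeps it. If $\bq=xy$ with $x\neq y$, choose letters from $\varphi(x)$ and $\varphi(y)$ whose product is outside $L(G)$.
\end{proof}

Consider a connected marked digraph with at least one arc and no directed cycle, in which each inner vertex has exactly one incoming and one outgoing arc. Its maximal directed paths are called \emph{strands}. Each strand runs from a \emph{source} to a \emph{sink}, and distinct strands meet only at their ends. An end \emph{branches} if it lies on more than one strand. A strand of length $n+1$ is \emph{long}.

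Suppose that no two strands have the same pair of ends, and that the following conditions hold for some $m\leq n$.
\begin{enumerate}[(L1)]
\item Every strand has length at most $m$, except that for $m=n$ there may be long strands. The sink of a long strand does not branch.
\item The strands of length at least $m$, called \emph{main}, form a nonempty connected subgraph. Every other strand, called \emph{short}, is attached to a main strand at one end, and its other end does not branch.
\end{enumerate}
Give the sources of main strands level $0$, and let levels increase by one along each arc. We call the digraph a \emph{ladder} if, in addition,
\begin{enumerate}
\item[(L3)] inner vertices of the same level are all marked or all unmarked.
\end{enumerate}
Whenever we send a strand into another path, we use the map that preserves levels.

\begin{lemma}\label{lem:separate}
Let $\Gamma$ be a ladder with exactly one long strand, in which an inner vertex is marked if and only if its level is in $I$. Then any two distinct vertices of $\Gamma$ have distinct images under some level-preserving homomorphism $\Gamma\to G_1$.
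\end{lemma}
\begin{proof}
We use two kinds of homomorphisms.
\begin{enumerate}[(i)]
\item Given a sink not on the long strand, send the strands ending there into $Q$ and all others into $P$.
\item Given a source not on the long strand, send the strands beginning there into $Q'$, the long strand onto $P$, and all others into $Q$.
\end{enumerate}
Sending every strand into $P$ separates vertices of different levels. So let $v\neq v'$ have the same level $j$. If one of them lies on no main strand, apply (i) or (ii) to the unattached end of its short strand.

Otherwise $v$ and $v'$ lie on distinct main strands. Either $j>0$ and these have different sinks, or $j<n$ and they have different sources. In the first case apply (i) to one of the two sinks. In the second apply (ii) to one of the two sources.
\end{proof}

\begin{proposition}\label{prop:nfb}
The ai-semiring $T$ is nonfinitely based.
\end{proposition}
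\begin{proof}
Given $k$, take vertices $a_0,\dots,a_{k+1}$ and $c_0,\dots,c_k$. Join each of $a_i$ and $a_{i+1}$ to $c_i$ by a strand of length $n$. Add a long strand beginning at $a_0$ and another beginning at $a_{k+1}$. Mark the vertices with levels in $I$, and call the resulting ladder $\Lambda$. We check the hypothesis of Lemma~\ref{lem:nfb} for $L(\Lambda)$.

Each component of $G$ contains only one directed path of length $n+1$. Since $\Lambda$ is connected, every homomorphism $\Lambda\to G$ sends $a_0$ and $a_{k+1}$ to the same vertex of level $0$, which is a complete block. Let $e$ be an arc leaving $a_{k+1}$. Then $s_{a_0}e\notin L(\Lambda)$, but no morphism to $L(G)$ keeps this word. By Lemma~\ref{lem:criterion}, $L(\Lambda)$ is not $\V(T)$-closed.

Any $k$ words of $L(\Lambda)$ avoid some block $c_i$. Split $c_i$ into two sinks, one for each of its strands. The resulting digraph $\Lambda'$ has two components, each with one long strand. Level-preserving homomorphisms $f\colon\Lambda'\to G$ separate its vertices. Within a component this is Lemma~\ref{lem:separate}, and the two components can be sent into $P$ and $P'$ respectively.

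Each such $f$ preserves both marked and unmarked vertices. It therefore gives a morphism $L(\Lambda')\to L(G)$ by
\[
e\mapsto f(e),\qquad s_v\mapsto s_{f(v)},\qquad t_v\mapsto t_{f(v)}.
\]
This morphism keeps every word outside $L(\Lambda')$, except possibly the words $xy$ for which $\rho(x)$ and $\lambda(y)$ are distinct vertices identified by $f$. Hence $L(\Lambda')$ is $\V(T)$-closed.

Send $t_{c_i}$ to either of its two copies, and fix the other letters of $L(\Lambda)$. The preimage of $L(\Lambda')$ is a $\V(T)$-closed sublanguage of $L(\Lambda)$ containing the given $k$ words.
\end{proof}

\section{The proper subvarieties of the variety $\V(T_{n,I})$}
Let $\cV$ be a proper subvariety of $\V(T)$ and put $N=30n$. We verify the hypothesis of Lemma~\ref{lem:fb}, with a bound $d$ depending only on $n$.

Let $L\subseteq A^+$ be a connected $\cV^{(N)}$-closed language. If $L=A^+$ or $|A|=1$, there is nothing to prove. Otherwise $L$ is quadratic by \eqref{eq:basic}, and $\Gamma=\Gamma(L)$ is connected. Every fold keeps all words of length at least three, so only words $xy\notin L$ need attention.

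Suppose first that $\Gamma$ has no arc. Then $L$ has one block and no middle letters. Folding $L$ onto one of its words of length two keeps $xy$ unless $x$ is initial and $y$ is terminal. In that case, a shortest path from $x$ to $y$ in the bipartite graph of the block gives
\[
xy_1,\ x_1y_1,\ x_1y_2\in L,\qquad xy_2\notin L.
\]
Fix $x$, send $y$ to $y_2$, and send all other initial and terminal letters to $x_1$ and $y_1$ respectively. This fold keeps $xy$. From now on we assume that $\Gamma$ has an arc.

Call a letter $x$ \emph{left-dominating} if $\rho(x)$ is defined and $xy\in L$ for all $y$ with $\lambda(y)=\rho(x)$. \emph{Right-dominating} letters are defined dually. Repeated use of \eqref{eq:left} and \eqref{eq:right} within a block gives
\begin{equation}\label{eq:dom}
\begin{gathered}
\text{every predecessor of a middle letter is left-dominating,}\\
\text{every successor of a middle letter is right-dominating.}
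\end{gathered}
\end{equation}
It follows that a marked block $v$ is complete. Indeed, some middle letter $x$ with $\rho(x)=v$ is left-dominating, and so every $y$ with $\lambda(y)=v$ is right-dominating.

For each arc $e$ of $\Gamma$, choose a middle letter $m_e$ that gives this arc. For each block $v$, choose a word $x_vy_v$ in $v$ such that $x_v$ is left-dominating if an arc leaves $v$, and $y_v$ is right-dominating if an arc enters $v$. We call $x_v$ and $y_v$ the \emph{anchors} of $v$. They have two useful properties.
\begin{enumerate}[({A}1)]
\item If $\rho(x)=\lambda(y)=v$, the anchors can be chosen with $xy_v,x_vy\in L$. Indeed, at least one anchor is required to be dominating, and the other is either dominating or can be chosen freely.
\item If $v$ is unmarked and an arc $e$ leaves $v$, then $x_v$ is initial, since $x_vm_e\in L$. Dually, if $v$ is unmarked and an arc enters $v$, then $y_v$ is terminal.
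\end{enumerate}

For an endomorphism $h$ of $\Gamma$, define $\theta_h\colon A\to A$ by
\[
\theta_h(z)=
\begin{cases}
m_{h(e)},&\text{$z$ is a middle letter giving the arc $e$},\\
x_{h(\rho(z))},&\text{$z$ is initial},\\
y_{h(\lambda(z))},&\text{$z$ is terminal}.
\end{cases}
\]
The choice of anchors and the completeness of marked blocks show that $\theta_h$ is a fold. Its size is bounded in terms of the number of vertices of $h(\Gamma)$. It keeps $xy$ whenever $\rho(x)$ and $\lambda(y)$ are defined and have distinct images under $h$.

A word $xy\notin L$ is \emph{local at $v$} if it has one of the following types:
\begin{enumerate}[(a)]
\item $x$ is terminal and $\lambda(x)=v$;
\item $y$ is initial and $\rho(y)=v$;
\item $\rho(x)=\lambda(y)=v$.
\end{enumerate}
If $xy\notin L$ is not local at any vertex, then $\rho(x)$ and $\lambda(y)$ are defined and distinct. In type (c), $x$ is not left-dominating and $y$ is not right-dominating. So by \eqref{eq:dom}, all successors of $x$ are terminal and all predecessors of $y$ are initial.

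\begin{lemma}\label{lem:lift}
Suppose that $xy$ is local at $v$ and that $h(v)=v$. For suitable anchors, $\theta_h$ can be changed on at most two letters to a fold that keeps $xy$.
\end{lemma}
\begin{proof}
In type (a), use (A1) to arrange that $x_vx\in L$, and let the new map fix $x$. Initial predecessors of $x$ are sent to $x_v$. If $x$ has a middle predecessor, then $x$ is right-dominating. So the new map is a fold, and it keeps $xy$ because $x$ is terminal. Type (b) is dual.

In type (c), choose anchors as in (A1). Let the new map fix $x$ if $x$ is initial, and fix $y$ if $y$ is terminal. It is a fold, since successors of $x$ go to $y_v$ and predecessors of $y$ go to $x_v$. Suppose that the image of $xy$ lies in $L$. If both letters are middle, then $v$ is marked and hence complete. If exactly one is middle, then the other is dominating by \eqref{eq:dom}. If neither is middle, the image is $xy$ itself. Each alternative contradicts $xy\notin L$.
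\end{proof}

We next compare small parts of $\Gamma$ with $G$. A vertex of a subgraph $\Delta$ is regarded as marked if it is inner in $\Delta$ and marked in $\Gamma$.

\begin{lemma}\label{lem:local}
Let $\Delta$ be a nonempty subgraph of $\Gamma$ with at most $4n+2$ arcs and no isolated vertices, and let $v$ be a vertex of $\Delta$.
\begin{enumerate}[$(1)$]
\item Homomorphisms $\Delta\to G$ exist and separate the vertices of $\Delta$.
\item If $v$ is not complete, then one of them sends $v$ to an unmarked inner vertex.
\item Suppose that an arc of $\Delta$ leaves $v$ and $\lambda(x)=v$ for a terminal letter $x$, or that an arc of $\Delta$ enters $v$ and $\rho(y)=v$ for an initial letter $y$. Then one of them sends $v$ to an unmarked vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ consist of the letters $m_e$ and the anchors belonging to $\Delta$, together with at most two further letters specified below. Then $|B|\leq20n+12\leq N$. In each case $K=L\cap B^+$ will be quadratic. It is $\cV$-closed, hence $\V(T)$-closed, so Lemma~\ref{lem:criterion} applies.

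For a vertex $u$ of $\Delta$, consider the word $x_uy_u$, the words $x_um_e$ with $e$ leaving $u$ in $\Delta$, and the words $m_ey_u$ with $e$ entering $u$ in $\Delta$. They lie in one block of $K$. A morphism $\varphi\colon K\to L(G)$ therefore sends them into one block $f(u)$, and $f\colon\Delta\to G$ is a homomorphism.

(1) A morphism exists because $K\neq B^+$. Let $v'\neq v$ be another vertex of $\Delta$. If an arc $e$ of $\Delta$ leaves $v$, choose $\varphi$ keeping $x_vy_{v'}$. The letter $\varphi(x_v)$ precedes the middle letter $\varphi(m_e)$, so it is left-dominating in $L(G)$. Hence $f(v)\neq f(v')$. If an arc enters $v$, use $x_{v'}y_v$ instead.

(2) Take $xy\notin L$ with $\rho(x)=\lambda(y)=v$, choose anchors as in (A1), and include $x$ and $y$ in $B$. If $\varphi$ keeps $xy$, then the block $f(v)$ is not complete.

(3) By duality, consider an arc $e$ from $v$ to $v'$ and a terminal letter $x$. Include $x$ in $B$; note that $x_vx\in L$. Choose $\varphi$ keeping $xy_{v'}$. If $f(v)$ were marked, then $\varphi(m_e)$ would be the only letter $z$ of $L(G)$ with $\lambda(z)=f(v)$. This would give $\varphi(xy_{v'})=\varphi(m_ey_{v'})\in L(G)$, a contradiction.
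\end{proof}

\begin{lemma}\label{lem:ladder}
The digraph $\Gamma$ is a ladder. If it has a long strand, then an inner vertex is marked if and only if its level is in $I$.
\end{lemma}
\begin{proof}
In $G$ there is no directed walk of length $n+2$, each inner vertex has one incoming and one outgoing arc, and at most one directed path joins any two vertices. By Lemma~\ref{lem:local}(1), $\Gamma$ has the same three properties. So it is a union of strands of length at most $n+1$, no two with the same pair of ends. Write $|R|$ for the length of a strand $R$.

Suppose that the source of $R$ branches, and let $R'$ have the same sink as $R$. Apply Lemma~\ref{lem:local}(1) to $R\cup R'$ together with a second arc leaving the source of $R$. A homomorphism separating the heads of the two outgoing arcs sends this source to $a$. The common sink then goes to level $|R|$, so $|R'|\leq|R|$.

Suppose instead that the sink of $R$ branches, and let $R'$ have the same source as $R$. In the same way, some homomorphism sends the sink of $R$ to $c$. Thus $|R|\leq n$. If $|R|<n$, the common source goes to an inner vertex of $Q$ or $Q'$, and so $|R'|\leq|R|$.

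View the strands as the edges of a connected bipartite graph. If this graph is a star, then (L1) and (L2) hold with $m$ the smaller of $n$ and the greatest length of a strand. Otherwise the strands with two branching ends form a connected subgraph that meets every strand. By the preceding two paragraphs they have a common length $m\leq n$, and (L1) and (L2) hold for this $m$.

Let two strands share an end, and let $v$ and $v'$ be inner vertices on them at the same distance from that end. If $v$ is unmarked, it is not complete. By Lemma~\ref{lem:local}(2), some homomorphism from the two strands to $G$ sends $v$ to an unmarked vertex. It sends $v'$ to the same level, so $v'$ is unmarked too. Connectedness of the main strands now gives (L3) at all levels below $m$.

Finally, every homomorphism sends a long strand onto $P$ or $P'$. By Lemma~\ref{lem:local}(1) and (2), its marked vertices are exactly those with levels in $I$. This completes (L3) and proves the last assertion.
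\end{proof}

\begin{proposition}\label{prop:fb}
The variety $\V(T)$ has finitely many proper subvarieties, and all of them are finitely based.
\end{proposition}
\begin{proof}
We continue with $\cV$, $L$ and $\Gamma$ as above. Every endomorphism used below has its image in at most five strands, so the resulting folds have size bounded in terms of $n$. In Cases~1 and~2 we show that such endomorphisms can separate any two vertices and fix any one vertex. By Lemma~\ref{lem:lift}, this suffices.

\textbf{Case 1.} There is no long strand.

If $v$ lies on a main strand, send every strand into that one. Otherwise fix the short strand containing $v$, and send all others into a main strand to which it is attached. These maps fix $v$. They separate $v$ from all vertices of other levels, and in the second situation from all other vertices.

It remains to separate vertices of the same level $j$ on distinct main strands $R$ and $R'$. Either $j<m$ and the sources differ, or $j>0$ and the sinks differ. In the first situation, connectedness gives two main strands with a common sink. Send all strands beginning at the source of $R$ into one of them, and all other strands into the other. The second situation is dual.

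\textbf{Case 2.} There is a long strand $P_0$, and all main strands have the same source.

The main strands then have distinct sinks. Given two vertices, fix $P_0$ and a strand through each vertex. If a fixed short strand is attached at the sink of a main strand, fix that main strand as well. Send each remaining short strand attached at the sink of a fixed main strand into that main strand. Send everything else into $P_0$. This endomorphism fixes both vertices.

\textbf{Case 3.} There is a long strand $P_0$, and the main strands have at least two sources.

Let $a_0$ be the source of $P_0$. By connectedness there are distinct main strands $Q_0$ and $Q_0'$ with a common sink, where $Q_0$ begins at $a_0$. Both have length $n$. By Lemma~\ref{lem:ladder}, $P_0\cup Q_0\cup Q_0'$ is a copy of $G_1$.

We claim that $P_0$ is the only long strand. A second one cannot meet this copy: no homomorphism from their connected union to $G$ could separate the two long strands, contrary to Lemma~\ref{lem:local}(1). If it is disjoint from the copy, then the four strands form a copy of $G$. By (A2), $L(G)$ is then the preimage of $L$ under
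\[
e\mapsto m_e,\qquad s_v\mapsto x_v,\qquad t_v\mapsto y_v.
\]
Since $L(G)$ has at most $12n+10\leq N$ letters, it is $\cV$-closed. So $T\in\cV$, although $\cV$ is proper. This proves the claim.

By Lemma~\ref{lem:separate}, endomorphisms into $P_0\cup Q_0\cup Q_0'$ separate the vertices of $\Gamma$. It remains to keep a word $xy$ that is local at a vertex $v$, of level $j$ say. Let $h_0$ send every strand into $P_0$. If $v$ lies on $P_0$, apply Lemma~\ref{lem:lift} to $h_0$. So assume that it does not; in particular, $j\leq n$.

Suppose first that $j\notin I\cup\{0\}$. Then $u=h_0(v)$ is an unmarked inner vertex. By (A2), $\theta_{h_0}$ keeps words of types (a) and (b). In type (c), let $e$ and $e'$ be the arcs entering and leaving $u$. Change $\theta_{h_0}$ so that $x\mapsto m_e$ and $y\mapsto m_{e'}$; for a middle letter this is no change. Successors of $x$ go to $y_u$ and predecessors of $y$ go to $x_u$, so the new map is a fold. It keeps $xy$ because $u$ is unmarked.

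Now suppose that $j\in I\cup\{0\}$. Let $\Delta$ be the union of a strand through $v$ and a main strand meeting it. Every homomorphism $\Delta\to G$ preserves levels. Indeed, it could only raise all levels by one, and then the marked vertex of level $\max I$ on the main strand would have an unmarked image. As $G$ has no unmarked inner vertex of level $j$, Lemma~\ref{lem:local}(2) excludes type (c). Four possibilities remain.

\begin{enumerate}[(i)]
\item $j=0$, type (b). The fold $\theta_{h_0}$ keeps $xy$, since $x_{a_0}$ is initial.

\item $j=0$, type (a). Let $e$ be the first arc of $Q_0$, and change $\theta_{h_0}$ so that $x\mapsto m_e$. All predecessors of $x$ are initial and go to $x_{a_0}$, so this is a fold. Each letter $z$ in its image has $\lambda(z)$ or $\rho(z)$ on $P_0$, whereas no successor of $m_e$ does. Hence the fold keeps $xy$.

\item $j\in I$, type (a). By Lemma~\ref{lem:local}(3), no arc leaves $v$. So $v$ is the unattached sink of a short strand. Let $h$ send this strand into $Q_0$ and all others into $P_0$. If $z$ is a successor of $\theta_h(x)$, then $\lambda(z)$ is the vertex of level $j+1$ on $Q_0$. Thus neither $\lambda(z)$ nor $\rho(z)$ belongs to $h(\Gamma)$, and $z$ is not in the image of $\theta_h$. So $\theta_h$ keeps $xy$.

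\item $j\in I$, type (b). By Lemma~\ref{lem:local}(3), $v$ is the unattached source of a short strand. Let $h$ send this strand into $Q_0'$, fix $P_0$, and send all other strands into $Q_0$. If $z$ is a predecessor of $\theta_h(y)$, then $\rho(z)$ is the vertex of level $j-1$ on $Q_0'$. As in (iii), $z$ is not in the image of $\theta_h$, so $\theta_h$ keeps $xy$.
\end{enumerate}

This verifies the hypothesis of Lemma~\ref{lem:fb}, so $\cV$ is finitely based. The numbers $N$ and $d$ do not depend on $\cV$, and the free algebras of $\cV$ are quotients of those of $\V(T)$. Hence a single $M$ satisfies $\cV=\cV^{(M)}$ for all proper subvarieties $\cV$. Each of them is therefore determined by a congruence of the finite free algebra of rank $M$ in $\V(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:family}$]
The bound on the order and statement (1) are in Lemma~\ref{lem:identities}. Statement (2) follows from Proposition~\ref{prop:nfb} and Lemma~\ref{lem:snfb}, and then (3) follows from Proposition~\ref{prop:fb}.

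Suppose that $\V(T_{n,I})=\V(T_{n',I'})$. Lemma~\ref{lem:criterion} gives homomorphisms in both directions between $G_{n,I}$ and $G_{n',I'}$. Comparing longest directed paths gives $n=n'$. Since marked vertices on these paths have marked images, $I\subseteq I'\subseteq I$. This proves (4).

For $k\geq60$, take $n=\lfloor k/20\rfloor-1$. Then $20n+20\leq k$, and there are $2^{n-1}-1\geq2^{n-2}\geq2^{k/20-4}$ choices of $I$.
\end{proof}

\section{The scope of the uniqueness theorem}
We use the following facts from \cite[Table~3, Theorems~1.2 and~4.6, Propositions~4.4 and~4.5, and Section~7]{SRG}.
\begin{enumerate}[(F1)]
\item $\V(TR_6)$ is a limit variety, and each of its proper subvarieties satisfies
\begin{equation}\label{eq:rect}
xt\preceq xy+yz+zt.
\end{equation}
\item Under the assignment $(x,y,z,t)\mapsto(2,6,5,4)$ in $TR_6$, the words with value at most $3$ are the four letters, the words $xy,yz,zt$, and their reverses. We denote this language by $K_0$.
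\item $TR_6\in\V(S_{53})$, where $S_{53}$ is the quotient of $\bN$ that identifies all integers greater than one.
\end{enumerate}

The next lemma deals with the commutative case. For subvarieties of $\V(\bN)$ it is due to Shao and Yue~\cite{ShaoYue}. We give a short proof of the form needed here.

\begin{lemma}\label{lem:commutative}
Let $\cV$ be a variety of commutative ai-semirings satisfying $x\preceq xy$. Then $\cV$ contains $TR_6$ or is finitely based.
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:rect} fails in $\cV$. Then $x^2\preceq xy$ fails too. Otherwise, substituting $x+z$ for $x$ gives $xz\preceq xy+yz$, and two applications of this yield \eqref{eq:rect}. Hence the $\cV$-closure of $xy$ over $\{x,y\}$ is $\{x,y,xy,yx\}$.

The $\cV$-closure of $xy+yz+zt$ lies in the preimage of this language under $z\mapsto x$, $t\mapsto y$. It does not contain $xt$, so it equals $K_0$. By (F2) and Lemma~\ref{lem:closed}, $S(K_0)$ belongs to $\cV\cap\V(TR_6)$. Since it violates \eqref{eq:rect}, (F1) gives $TR_6\in\cV$.

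Now suppose that \eqref{eq:rect} holds. The substitution $(x,y,z,t)\mapsto(x^2,x,x,x^2)$ gives $x^4\preceq x^3+x^2$. Thus $x^4\approx x^3$, and $\cV$ is locally finite.

Let $L\subseteq A^+$ be connected and $\cV^{(4)}$-closed, with $|A|\geq2$. Then every letter belongs to $L$. For letters $x$ and $z$, write $x\equiv z$ if
\[
x\bp\in L\ \Longleftrightarrow\ z\bp\in L\qquad\text{for all }\bp\in A^+.
\]
By \eqref{eq:rect}, $x\equiv z$ as soon as $x\bp,z\bp\in L$ for one nonempty word $\bp$. Since $xz\bp\in L$ implies $x\bp,z\bp\in L$, all letters in a word of $L$ of length at least three are equivalent. Also, if $xy,zt\in L$ and $x\equiv z$, then $y\equiv t$.

By connectedness there are at most two equivalence classes. Sending each letter to a representative of its class gives a fold that keeps every word outside $L$. So $\cV$ is finitely based by Lemma~\ref{lem:fb}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:trichotomy}$]
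Let $1$ be the identity of $S$. As it is the least element, $S$ satisfies $x+y\preceq xy$.

If $S$ satisfies $x^2\approx x$, then $xy\preceq(x+y)^2\approx x+y$. The two operations coincide, so $S$ is commutative and $\V(S)$ is trivial or a copy of the variety of semilattices. This proves (1).

Otherwise choose $g\in S$ with $g<g^2$. The subsemiring $\{1,g,g^2,\dots\}$ maps onto $S_{53}$ by identifying the powers $g^i$ with $i\geq2$. So $TR_6\in\V(S)$ by (F3). Together with (F1) and Lemma~\ref{lem:commutative}, this proves (2).

For (3), also choose $a,b\in S$ with $ab\nleq ba$. We show that $L=L(G_{n,I})$ is $\V(S)$-closed. The words $xy,yz,xz$ cannot all lie in $L$, since this would give
\[
\lambda(y)=\rho(x)=\lambda(z)=\rho(y).
\]
Therefore each word $\bq\notin L$ has a scattered subword $xy\notin L$.

If $x=y$, assign $g$ to $x$ and $1$ to all other letters. Every word of $L$ then has value at most $g$, whereas $\bq$ has value at least $g^2$. If $x\neq y$, assign $a$ to $x$, $b$ to $y$, and $1$ to all other letters. The words of $L$ then have values in $\{1,a,b,ba\}$, all at most $ba$, whereas $\bq$ has value at least $ab$. By Lemma~\ref{lem:closed}, $L$ is an intersection of $\V(S)$-closed languages, and so $T_{n,I}\in\V(S)$.
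\end{proof}

\begin{remark}
Theorem~\ref{thm:trichotomy}(3) already applies to a semiring of order four. Take the chain $1<a<b<\infty$ with identity $1$, multiplicative zero $\infty$, and
\[
a^2=a,\qquad ba=b,\qquad ab=b^2=\infty.
\]
Its variety contains all the limit varieties of Theorem~\ref{thm:family}.
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{thm:matrices}$]
Let $d\geq2$, $L=L(G_{n,I})$ and $\bq\notin L$. Write $J_i$ for the matrix all of whose entries are the integer $i$. If $\bq$ has length at least three, assign $J_1$ to every letter. Then every word of $L$ has value at most $J_2$, but $\bq$ does not.

If $\bq=xy$, put the integer $1$ in position $(1,2)$ of the matrix assigned to $x$, and in position $(2,2)$ of the matrix assigned to $y$. Let all remaining entries of all assigned matrices be the integer $0$. The only words of length at most two whose values have an entry $2$ are $xy$ and $y^2$, and neither belongs to $L$. So every word of $L$ has value at most $J_1$, but $\bq$ does not.

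By Lemma~\ref{lem:closed}, $T_{n,I}\in\V(\mathbf M_d(\bN))$. The case $d=1$ is covered by Theorem~\ref{thm:trichotomy}(2).
\end{proof}

\section{Conclusion}
The properties established for $TR_6$ in \cite{SRG} are shared by exponentially many pairwise inequivalent ai-semirings: they are nonfinitely based, are not SNFB, and generate limit varieties with finitely many subvarieties. Among non-idempotent ai-semirings whose least element is a multiplicative identity, $\V(TR_6)$ is the only limit subvariety precisely in the commutative case.

We have not classified the limit subvarieties of $\V(\mathbf M_d(\bN))$ for $d\geq2$. Our results show that exactly $\aleph_0$ of them are generated by finite algebras, but leave open whether there are uncountably many in all. We also do not know whether the number of limit varieties generated by $3$-nilpotent ai-semirings of order at most $k$ is bounded above by an exponential function of $k$.

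\end{document}
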